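# The slow-coloring cost: within a factor 2 for all graphs, and exactly for claw-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mahoney, Puleo and West bounded the slow-coloring cost $s(G)$ of an $n$-vertex graph from below using the independence number, and from above by $n$ times the Hall ratio. Each bound can miss $s(G)$ by an unbounded factor. We replace them by two bounds that are at least as strong for every graph and always differ by a factor less than 2. The lower bound is exact for claw-free graphs, where $s(G)$ equals the chromatic sum. The upper bound is asymptotically exact for the blow-ups of any fixed graph. We also disprove the conjecture that $s(G)\le 5n/2$ for planar graphs.

## 1. Introduction

Throughout, $G=(V,E)$ is a finite simple graph with $n\ge1$ vertices. In each round of the *slow-coloring game*, Lister marks a nonempty set $M$ of uncolored vertices and scores $|M|$. Painter then colors an independent subset of $M$, which we may assume is nonempty. The game ends when all vertices are colored. Lister maximizes the total score and Painter minimizes it. The value of the game is $s(G)$, written $\mathring{\mathrm s}(G)$ in [MPW]. It satisfies
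$$s(G)=\max_{\emptyset\ne M\subseteq V}\Big(|M|+\min_I s(G-I)\Big),\tag{1}$$
where $I$ ranges over the nonempty independent subsets of $M$, and the graph with no vertices has value 0.

### Previous results

Let $\alpha(G)$ be the independence number, and let $\rho(G)=\max_{\emptyset\neq M\subseteq V}|M|/\alpha(G[M])$ be the *Hall ratio*. The *chromatic sum* $\Sigma(G)$ is the least sum of colors in a proper coloring by positive integers. The main theorem of Mahoney, Puleo and West [MPW], in the stronger form they prove, is
$$\frac{n^2}{2\alpha(G)}+\frac n2\ \le\ \Sigma(G)\ \le\ s(G)\ \le\ n\rho(G).\tag{2}$$
They show that $s=\Sigma$ for disjoint unions of cliques and for graphs with $\alpha\le2$. Their formula $s(P_n)=\lfloor 3n/2\rfloor$ gives the same equality for paths. The following results came later.

* Gutowski, Krawczyk, Maziarz, West, Zając and Zhu [G+] proved $\sqrt{s(G)}\le\sum_i\sqrt{s(G[V_i])}$ for every vertex partition. In particular, $s(G)\le(\sum_i\sqrt{|V_i|})^2$ for every proper coloring with classes $V_i$. They also proved bounds for sparse classes, including $3.4n$ for planar graphs.
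* Wu (see [G+, Section 1]) proved that the complete multipartite graph with part sizes $r_i$ satisfies
$$s(G)\ge n+\sum_{i<j}u_{r_i}u_{r_j},\qquad u_r=\max\{t:\tbinom{t+1}2\le r\}.\tag{3}$$
This matches the preceding upper bound asymptotically when the parts are large.
* Puleo and West [PW] computed $s$ on forests. They asked whether $s$ can exceed the sum-choosability $\chi_{SC}$.
* Graves [Gr] studied powers of paths. Morris and Puleo [MP] gave a lower bound for highly connected graphs with a perfect matching.

To my knowledge, $\Sigma(G)$ has remained the best lower bound valid for all graphs. It can be too small by a factor of order $\log n$ (Section 3).

### New results

For $w:V\to\mathbb R_{\ge0}$, write $w(X)=\sum_{v\in X}w(v)$ and
$$\alpha_w(M)=\max\{w(I): I\subseteq M\text{ independent}\}.$$
Call $w$ a *Hall weighting* if $\alpha_w(M)\ge|M|$ for every $M\subseteq V$. Define
$$W(G)=\min\{w(V): w\text{ is a Hall weighting}\}.$$
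The least constant Hall weighting is $\rho(G)$, so $W(G)/n$ is a non-uniform version of the Hall ratio.

Next, let $L$ assign to each vertex a cofinite set of positive integers. An *$L$-coloring* is a proper coloring $\phi$ with $\phi(v)\in L(v)$ for all $v$. The *rank* of $v$ is $|\{c\in L(v):c\le\phi(v)\}|$, and the *cost* of $\phi$ is the sum of the ranks. Define
$$\Lambda(G)=\max_L\ \min\{\operatorname{cost}(\phi):\phi\text{ is an $L$-coloring}\}.$$
This is a list version of the chromatic sum.

**Theorem 1.** *For every graph $G$,*
$$\Sigma(G)\le\Lambda(G)\le s(G)\le W(G)\le n\rho(G),$$
*and*
$$\Lambda(G)\ge\frac{W(G)}2+\frac{n^2}{2W(G)}.$$
*In particular, $\tfrac12W(G)<s(G)\le W(G)$ and $\Lambda(G)\le s(G)<2\Lambda(G)$.*

Thus both sides of (2) are strengthened, and the gap between them becomes less than a factor 2. On each side the improvement can be by an unbounded factor.

The next two theorems give large classes on which the new bounds are tight. A graph is *claw-free* if it has no induced $K_{1,3}$. This class contains all line graphs, all powers of paths, all disjoint unions of cliques, and all graphs with $\alpha\le2$.

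**Theorem 2.** *A graph $G$ is claw-free if and only if $s(H)=\Sigma(H)$ for every induced subgraph $H$ of $G$. A claw-free graph satisfies $s(G)=\frac{n^2}{2\alpha(G)}+\frac n2$ if and only if $\chi(G)\alpha(G)=n$.*

The *blow-up* $H(t)$ of a graph $H$ replaces each vertex by an independent set of size $t$ and each edge by a complete bipartite graph. Let $\operatorname{STAB}(H)$ be the convex hull of the indicator vectors of the independent sets of $H$.

**Theorem 3.** *For every graph $H$,*
$$\lim_{t\to\infty}\frac{s(H(t))}t=\lim_{t\to\infty}\frac{W(H(t))}t=\min\Big\{\sum_{v\in V(H)}\frac1{p_v}:\ p\in\operatorname{STAB}(H),\ p>0\Big\}.$$

When $H$ is complete multipartite, this is Wu's asymptotic result.

Section 6 gives three applications:

* There are planar graphs with $s(G)>5n/2$, contrary to a conjecture stated in [MPW].
* Always $s<2\chi_{SC}$, and $s\le\chi_{SC}$ for perfect graphs and for claw-free graphs.
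* Computing $s$ is NP-hard, even on 4-regular line graphs.

The proofs of Theorems 1–3 are self-contained. Painter's strategy in Theorem 1 is a weighted form of the greedy strategies in [MPW] and [G+]. The lower bound repeatedly raises the weights on a most violated constraint, a familiar device from covering algorithms, and then presents these constraints to Painter in reverse order. Theorem 2 uses alternating paths in claw-free graphs, as in Minty [Min].

## 2. Proof of Theorem 1

Write $W=W(G)$. The constant function $\rho(G)$ is a Hall weighting, so $W\le n\rho(G)$, and the minimum defining $W$ is attained by compactness. Singletons show that every Hall weighting has $w(v)\ge1$ for all $v$. Hence $W\ge n$.

**Proof that $s\le W$.** Fix a Hall weighting $w$. When Lister marks $M$, Painter colors an independent set $I\subseteq M$ with $w(I)\ge|M|$. The colored sets partition $V$, so the total score is at most $w(V)$.

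**Proof that $\Sigma\le\Lambda\le s$.** Fix $L$. At step $c=1,2,\dots$, let Lister mark all uncolored vertices whose lists contain $c$, skipping the step if there are none. Let Painter respond optimally, and give color $c$ to the set Painter chooses. The result is an $L$-coloring in which the rank of each vertex is the number of times it was marked. Its cost is therefore at most $s(G)$. So the maximum defining $\Lambda$ exists and is at most $s(G)$. Taking every list to be $\{1,2,\dots\}$ gives $\Lambda\ge\Sigma$.

**Proof of the lower bound on $\Lambda$.** We first claim that for every $w:V\to\mathbb R_{\ge0}$ there is a nonempty $M\subseteq V$ with
$$\alpha_w(M)\le\frac{w(V)}W\,|M|.\tag{4}$$
Let $\varepsilon=\min_{M\neq\emptyset}\alpha_w(M)/|M|$. If $\varepsilon=0$, the claim is clear. Otherwise $w/\varepsilon$ is a Hall weighting, so $w(V)/\varepsilon\ge W$, which proves the claim.

Now construct sets $M_t$ and weights $w_t$, starting from $w_0=0$. At step $t$, choose a nonempty $M_t$ satisfying (4) for $w_{t-1}$, and put
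$$w_t=w_{t-1}+\mathbf 1_{M_t},\qquad S_t=w_t(V)=|M_1|+\dots+|M_t|,$$
with $S_0=0$. Since $w_0=0$, we may take $M_1=V$, so $S_1=n$. Stop at the first index $T$ with $S_T\ge W$.

Define lists by reading these sets in reverse order:
$$L(v)=\{T+1-t:\ 1\le t\le T,\ v\in M_t\}\ \cup\ \{T+1,T+2,\dots\}.$$
Let $\phi$ be any $L$-coloring. For $1\le t\le T$, let $I_t$ be the set of vertices with color $T+1-t$. This is an independent subset of $M_t$. A vertex $v\in I_t$ has rank
$$|\{i: t\le i\le T,\ v\in M_i\}|=w_T(v)-w_{t-1}(v).$$
A vertex $v$ with color greater than $T$ has rank greater than $w_T(v)$. Summing over all vertices and applying (4) gives
$$\operatorname{cost}(\phi)\ \ge\ S_T-\sum_{t=1}^Tw_{t-1}(I_t)\ \ge\ \sum_{t=1}^T|M_t|\Big(1-\frac{S_{t-1}}W\Big).$$

The term $t=1$ equals $n$. The function $g(x)=\max\{0,1-x/W\}$ is nonincreasing, and $S_{t-1}<W$ for $t\le T$. Hence the $t$-th term equals $(S_t-S_{t-1})\,g(S_{t-1})$, which is at least $\int_{S_{t-1}}^{S_t}g(x)\,dx$. Since $S_1=n\le W\le S_T$, we obtain
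$$\operatorname{cost}(\phi)\ \ge\ n+\int_n^W\Big(1-\frac xW\Big)dx\ =\ n+\frac{(W-n)^2}{2W}\ =\ \frac W2+\frac{n^2}{2W}.$$
This holds for every $L$-coloring $\phi$, which completes the proof. ∎

## 3. Comparison with earlier bounds

**Lemma 4.**

(a) *If a random independent set $J$ contains each vertex $v$ with probability $p_v>0$, then $W(G)\le\sum_v1/p_v$.*

(b) $W(G)\le n+|E|$.

*Proof.* (a) Put $w(v)=1/p_v$. Then $\mathbb E\,w(J\cap M)=|M|$ for every $M$, so $w$ is a Hall weighting.

(b) Order the vertices, and let $w(v)$ be one plus the number of later neighbors of $v$. Given $M$, choose an independent set $I\subseteq M$ greedily in this order. Each vertex of $M\setminus I$ is a later neighbor of a vertex of $I$, so $w(I)\ge|M|$. ∎

In (a), choose the class $V_i$ of a proper coloring with probability proportional to $\sqrt{|V_i|}$. This gives $W\le(\sum_i\sqrt{|V_i|})^2$. So $W$ is also at least as strong as the proper-coloring bound of [G+].

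**The upper bound improves by an unbounded factor.** Let $G$ consist of $K_t$ and $t^2-t$ isolated vertices. Then $n\rho(G)=n^{3/2}$, whereas $W(G)<3n/2$ by Lemma 4(b).

**The lower bound improves by an unbounded factor.** Let $a_i=\lfloor k/i\rfloor$ for $1\le i\le k$, and let $h_k=\sum_{i\le k}1/i$. Let $G$ be the complete multipartite graph with part sizes $a_i^2$. Then $k^2\le n\le2k^2$ and
$$\Sigma(G)\le\sum_i i\,a_i^2\le k^2h_k.$$
Since $u_{a^2}\ge a$ and $a_i\ge k/(2i)$, inequality (3) gives
$$W(G)\ge s(G)\ge\tfrac12\Big(\sum_ia_i\Big)^2\ge\frac{k^2h_k^2}8.$$
Thus $\Lambda(G)>W(G)/2\ge (h_k/16)\,\Sigma(G)$, and $h_k$ has order $\log n$.

**Limits on the constant.** On special classes, such as trees, the known upper bounds can be smaller than $W$. Indeed $W(P_n)=2n-1$, while $s(P_n)=\lfloor3n/2\rfloor$. Therefore the constant $1/2$ in $s>W/2$ cannot be raised above $3/4$.

To verify this value, note that $W(P_n)\le2n-1$ by Lemma 4(b). Conversely, let $w$ be a Hall weighting of the path $v_1\cdots v_n$. Put $A_{-1}=A_0=0$ and $A_i=\alpha_w(\{v_1,\dots,v_i\})\ge i$. Then
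$$A_i=\max\{A_{i-1},\,A_{i-2}+w(v_i)\}.$$
Let $j\ge1$ be the largest index such that $A_i=A_{i-2}+w(v_i)$ for all $1\le i\le j$. Telescoping gives $\sum_{i\le j}w(v_i)=A_j+A_{j-1}$. If $j=n$, this sum is at least $2n-1$. Otherwise $A_j=A_{j+1}\ge j+1$, so the sum is at least $2j$. By induction on $n$, the remaining vertices have total weight at least $2(n-j)-1$, as required.

## 4. Proof of Theorem 2

**Lemma 5.** *If $G$ is claw-free and $\emptyset\ne M\subseteq V$, then some nonempty independent set $I\subseteq M$ satisfies $\Sigma(G-I)\le\Sigma(G)-|M|$.*

*Proof.* Take a proper coloring with classes $C_1,\dots,C_k$ such that $\sum_j j|C_j|=\Sigma(G)$. Put
$$m_j=|M\cap C_j|,\qquad a_j=\max_{i\ge j}m_i,\qquad a_{k+1}=0.$$
Start with $I_{k+1}=\emptyset$. For $j=k,k-1,\dots,1$, we will repartition the disjoint union $I_{j+1}\cup C_j$ into two independent sets $I_j$ and $C'_j$ such that
$$I_j\subseteq M,\qquad |I_j|=a_j,\qquad |C_j'|=|C_j|-(a_j-a_{j+1}).\tag{5}$$

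If $m_j\le a_{j+1}$, take $I_j=I_{j+1}$ and $C_j'=C_j$.

Otherwise let $d=m_j-a_{j+1}=a_j-a_{j+1}>0$. Consider the bipartite graph $B$ induced by the independent sets $I_{j+1}$ and $M\cap C_j$. Since $G$ is claw-free, $B$ has maximum degree at most 2. Its components are therefore paths and even cycles, and in each component the two sides differ in size by at most one.

In total, the side $M\cap C_j$ is larger by $d$. So at least $d$ components are paths with both ends in $C_j$, where a single vertex of $C_j$ counts as such a path. Let $P$ be the union of the vertex sets of exactly $d$ of these components, and take symmetric differences:
$$I_j=I_{j+1}\,\triangle\,P,\qquad C_j'=C_j\,\triangle\,P.$$
These two sets partition $I_{j+1}\cup C_j$ and satisfy (5).

The set $I_j$ is independent because we switched sides on whole components of $B$. To see that $C_j'$ is independent, let $x\in P\cap I_{j+1}$. Then $x$ is an interior vertex of its path, so it has two neighbors in $P\cap C_j$. A third neighbor in $C_j$, marked or not, would create a claw. Hence $x$ has no neighbor in $C_j\setminus P$. Both $P\cap I_{j+1}$ and $C_j\setminus P$ are independent, so their union $C_j'$ is independent. This completes the construction.

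Put $I=I_1$, which is nonempty since $a_1\ge1$. The independent sets $C_1',\dots,C_k'$, some possibly empty, partition $V\setminus I$. Therefore
$$\Sigma(G)-\Sigma(G-I)\ \ge\ \sum_{j=1}^k j\,(a_j-a_{j+1})\ =\ \sum_{j=1}^ka_j\ \ge\ \sum_{j=1}^km_j\ =\ |M|.\qquad∎$$

*Proof of Theorem 2.* Induced subgraphs of claw-free graphs are claw-free. Hence (1), Lemma 5 and induction on $n$ give $s\le\Sigma$ for every claw-free graph. The reverse inequality is part of Theorem 1.

For the converse, note that $\Sigma(K_{1,3})=5$. On $K_{1,3}$, Lister can mark the center and two leaves, scoring 3. Any response leaves either three isolated vertices or a graph containing an edge, so Lister scores at least 3 more. Thus $s(K_{1,3})\ge6>\Sigma(K_{1,3})$.

For the last assertion, write $\alpha=\alpha(G)$ and $n=q\alpha+r$ with $0\le r<\alpha$. Every proper coloring $c$ satisfies
$$\sum_vc(v)=\sum_{j\ge0}|\{v:c(v)>j\}|\ \ge\ \sum_{j=0}^q(n-j\alpha)=\frac{n^2}{2\alpha}+\frac n2+\frac{r(\alpha-r)}{2\alpha}.$$
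If the sum of colors equals $\frac{n^2}{2\alpha}+\frac n2$, then $r=0$ and no color exceeds $q$. Hence $\chi(G)=n/\alpha$. Conversely, a coloring with colors $1,\dots,n/\alpha$ has all classes of size $\alpha$ and attains this sum. Since $s=\Sigma$ for claw-free graphs, the assertion follows. ∎

## 5. Proof of Theorem 3

Let $F$ be the minimum in the statement. It is attained at some $p$, because $\operatorname{STAB}(H)$ is compact and contains a positive vector, and the objective tends to infinity when a coordinate tends to 0. A random independent set of $H$ with marginals $p$ lifts to a random independent set of $H(t)$. By Theorem 1 and Lemma 4(a),
$$s(H(t))\le W(H(t))\le tF.$$

For the lower bound, put $b_v=1/p_v$, so that $\sum_vb_v=F$. Let $J$ be an independent set of $H$. By minimality, the derivative of the objective at $p$ in the direction $\mathbf 1_J-p$ is nonnegative. This says
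$$\sum_{v\in J}b_v^2\le\sum_vb_v^2p_v=F.\tag{6}$$

Let $b=\max_v b_v$. Fix $0<\delta<1/b$ and a positive integer $N$, and put $\eta=\delta/(1-\delta b)$. Let $r_v$ denote the current number of uncolored copies of $v$. In each of the first $N$ rounds, Lister marks $\lfloor\delta b_vr_v\rfloor$ uncolored copies of each vertex $v$.

In any such round, Painter colors only copies of vertices in some independent set $J$ of $H$. For $v\in J$, the number $r_v$ is multiplied by a factor of at least $1-\delta b_v\ge e^{-\eta b_v}$, where we use $\ln(1-x)\ge -x/(1-x)$ for $0\le x<1$. The other $r_v$ do not change. By (6), the quantity $\sum_vb_v\ln(r_v/t)$, which starts at 0, decreases by at most $\eta F$ per round.

After $i$ rounds, the weighted arithmetic–geometric mean inequality therefore gives
$$\sum_vb_vr_v\ \ge\ tF\exp\Big(\frac1F\sum_vb_v\ln\frac{r_v}t\Big)\ \ge\ tFe^{-i\eta}.$$
So in round $i+1$ Lister marks at least $\delta tFe^{-i\eta}-|V(H)|$ vertices. For large $t$ this is positive for all $i<N$, so all $N$ moves are legal. It follows that
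$$\liminf_{t\to\infty}\frac{s(H(t))}t\ge\delta F\sum_{i=0}^{N-1}e^{-i\eta}.$$
As $N\to\infty$, the right side tends to $\delta F/(1-e^{-\eta})$, which is at least $\delta F/\eta=(1-\delta b)F$. Letting $\delta\to0$ completes the proof. ∎

## 6. Applications

### Planar graphs

Disjoint copies of $K_4$ have cost $5n/2$. The introduction of [MPW] states the conjecture that this is the maximum for planar graphs, and [G+] reports no planar graph of larger cost. The chromatic sum cannot refute the conjecture, since the Four Color Theorem gives $\Sigma\le5n/2$. The parameter $\Lambda$ can.

**Corollary 6.** *For every positive multiple $n$ of $252$, some $n$-vertex planar graph $G$ has*
$$s(G)\ge\Big(\frac52+\frac1{252}\Big)n.$$

*Proof.* Mirzakhani [Mir] constructed a planar graph $H$ on 63 vertices, with lists $L_0(v)$ of size 4, such that $H$ has no proper coloring from these lists. Assume all the lists lie in $\{1,\dots,N\}$.

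For each $v\in V(H)$, add three new vertices that form a 4-clique $Q_v$ together with $v$. The resulting graph $G$ has 252 vertices. It is planar because all its blocks are planar. Give every vertex of $Q_v$ the list $L_0(v)\cup\{N+1,N+2,\dots\}$.

In any proper coloring from these lists, the four vertices of $Q_v$ have distinct ranks. They therefore contribute at least $1+2+3+4=10$ to the cost, with equality only if all four colors lie in $L_0(v)$. By the choice of $H$, equality fails for at least one $v$. Thus $s(G)\ge\Lambda(G)\ge631=\frac52\cdot252+1$. In a disjoint union of copies of $G$, the same argument applies to each copy. ∎

### Sum-choosability

A graph is *$f$-choosable* if it has a proper coloring from every assignment of lists of sizes $f(v)$. The *sum-choosability* $\chi_{SC}(G)$ is the least value of $f(V)$ over all such $f$. Puleo and West [PW] asked whether $s(G)>\chi_{SC}(G)$ is possible. We give a partial answer.

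**Corollary 7.** *Every graph satisfies $s(G)<2\chi_{SC}(G)$. If $G$ is claw-free or perfect, then $s(G)\le\chi_{SC}(G)$.*

*Proof.* Let $G$ be $f$-choosable. For any $L$, we can color each $v$ from the $f(v)$ smallest elements of $L(v)$. Hence $\Lambda(G)\le f(V)$. The general and claw-free statements now follow from Theorems 1 and 2.

Suppose $G$ is perfect, and let $M\subseteq V$. By the weighted form of the perfect graph theorem [Lo], $G[M]$ has a family of $\alpha_f(M)$ cliques, with repetition allowed, that covers each $v\in M$ at least $f(v)$ times. Give each $v\in M$ the list of indices of the cliques containing it. The graph $G[M]$ has a proper coloring from these lists, and each index is used at most once. Thus $\alpha_f(M)\ge|M|$. So $f$ is a Hall weighting, and $s(G)\le W(G)\le f(V)$. ∎

### Complexity

The complexity of computing $s$ was left open in [MPW].

**Corollary 8.** *Deciding whether $s(G)\le2n$ is NP-complete for 4-regular line graphs.*

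*Proof.* Line graphs are claw-free, so $s=\Sigma$ by Theorem 2, and the problem is in NP. Let $G$ be the line graph of a cubic graph $H$. Then $G$ is 4-regular and $\alpha(G)\le n/3$. Hence every proper coloring $c$ of $G$ has sum at least
$$n+\frac{2n}3+\frac n3+|\{v:c(v)>3\}|.$$
A proper coloring with colors $1,2,3$ has sum exactly $2n$. So $s(G)\le2n$ if and only if $H$ is 3-edge-colorable. Deciding this for cubic graphs is NP-complete [Ho]. ∎

### A remark on $k$-trees

Write $n=q(k+1)+r$ with $0\le r\le k$. The path power $P_n^k$ is claw-free, and it splits into $q$ cliques of size $k+1$ and one of size $r$. The periodic coloring has minimum sum on each of these cliques. Theorem 2 therefore gives
$$s(P_n^k)=q\binom{k+2}2+\binom{r+1}2,$$
the value conjectured in [MPW]. Path powers are the subject of [Gr], and I claim no priority for this special case.

It is also conjectured in [MPW] that $P_n^k$ maximizes $s$ among $n$-vertex $k$-trees. This fails whenever $k\ge2$, $q\ge1$ and $r=2$. By [MPW], the join of $K_k$ with $m$ independent vertices has cost $m+\binom{k+1}2+ku_m$. For $m=3$ this equals $\binom{k+2}2+k+2$. Order this $k$-tree with its $K_k$ last, and append $(q-1)(k+1)$ vertices, each adjacent to the previous $k$. Lister can play separately on the initial graph and on $q-1$ disjoint copies of $K_{k+1}$. This scores at least
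$$q\binom{k+2}2+k+2=s(P_n^k)+k-1.$$

## 7. An open problem

The largest constant $c$ such that $s(G)\ge c\,W(G)$ for all graphs lies in $[1/2,\,3/4]$, by Theorem 1 and Section 3. I have not determined it.
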